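\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.2cm]{geometry}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[An uncertainty principle and limit laws for charged zeros]{A sharp uncertainty principle and limit laws for the charged zeros of Gaussian Weyl-Heisenberg functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian Weyl-Heisenberg function, spectrogram zero, hyperuniformity, uncertainty principle, central limit theorem, Gaussian free field}
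\subjclass[2020]{60G15, 60G55, 60F05, 94A12}

\begin{document}

\begin{abstract}
The zeros of a Gaussian Weyl-Heisenberg function, such as the short-time Fourier transform of white noise, carry winding numbers $\pm1$. The variance of their sum (the charge) over a disk of radius $R$ is known to be $O(R)$. We find the size and the law of these fluctuations for general covariance kernels, and we determine which kernel makes them smallest.

For zero mean, the variance is asymptotic to $\sigma R$. We prove that $\sigma\ge\zeta(3/2)/(4\sqrt\pi)$, with equality only for the Gaussian entire function (GEF), and we give a stability estimate. This optimality depends on the shape of the observation domain. Among convex domains, it holds exactly for those of constant width. Moreover, there is a non-analytic example whose charge, on a suitable domain, fluctuates less than the number of GEF zeros does on any domain of the same area.

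We also prove a central limit theorem for the charge in large domains, uniformly over bounded means. Smooth statistics of the charge converge, without normalization, to those of the Laplacian of a Gaussian free field, and this limit degenerates only for the GEF and its linear images. In signal processing terms, the signed count of spectrogram zeros is asymptotically normal for every Schwartz window and every signal with bounded spectrogram. Under pure noise, the Gaussian window minimizes its variance on large disks, but not on large rectangles.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Gaussian Weyl-Heisenberg functions}
A \emph{Gaussian Weyl-Heisenberg function} (GWHF) is a random function $F=F_0+F_1$ on $\C$, where $F_1$ is deterministic and $F_0$ is a circularly symmetric Gaussian field with
\begin{equation}\label{eq_cov}
\E\big[F_0(z)\overline{F_0(w)}\big]=H(z-w)\,e^{i\im(z\bar w)}.
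\end{equation}
The model is due to Haimi, Koliander and Romero \cite{HKR}, and the mean $F_1$ was added by Feldheim, Haimi, Koliander and Romero \cite{FHKR}. One calls $H$ the \emph{twisted kernel}. The twisted shifts $\mathcal T_\xi F(z)=F(z-\xi)e^{i\im(z\bar\xi)}$ preserve the law of $F_0$.

The basic example is $H_0(z)=e^{-|z|^2/2}$, for which $F_0/H_0$ is the \emph{Gaussian entire function} (GEF) $\sum_k\xi_kz^k/\sqrt{k!}$. We call $H_0\circ S$, with $S\in SL_2(\R)$, a \emph{generalized Gaussian kernel}. Further examples come from the short-time Fourier transform of white noise, with one kernel for each choice of window (Section \ref{sec_intro_tf}).

Each zero $z$ of $F$ has a \emph{charge} $\kappa_z=\pm1$, the sign of the Jacobian of $F$ at $z$. We write
\[
\kappa(\Omega)=\sum_{z\in\Omega,\ F(z)=0}\kappa_z .
\]
For the GEF this is the number of zeros in $\Omega$. When $F_1=0$, the expected charge is $|\Omega|/\pi$ for every kernel \cite[Theorem 1.12]{HKR}. On disks of radius $R$ its variance is $O(R)$, again for every kernel \cite[Theorem 1.1]{FHKR}. On these grounds, charge statistics with general windows were proposed in \cite{FHKR} as an alternative to counting zeros with the Gaussian window.

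Neither fact distinguishes one kernel from another, and neither is enough to calibrate a test. We therefore ask which kernel gives the smallest fluctuations, and what the law of the fluctuations is.

\subsection{Assumptions}\label{sec_ass}
For $v\in\C$, let $\partial_v$ be the real directional derivative, and set
\[
\D_v=\partial_v-i\im(v\bar z),\qquad \overline\D_v=\partial_v+i\im(v\bar z),\qquad \omega(z)=(1+|z|)^{-2}.
\]
The \emph{twisted derivative} $\D_v$ commutes with twisted shifts. We always work under the hypotheses of \cite{FHKR}, which read as follows in this notation.
\begin{itemize}
\item The kernel \eqref{eq_cov} is positive semi-definite, $H\in C^6$, $H(0)=1$, and $|H(z)|<1$ for $z\ne0$. We take the version of $F_0$ with $C^2$ paths.
\item $|H|+|\D_vH|+|\D_v\overline\D_{v'}H|\le C\omega$ for all unit vectors $v,v'$.
\item $F_1\in C^2$ and $\|F_1\|_*:=\sup_{z\in\C,\,|v|=1}\big(|F_1(z)|+|\D_vF_1(z)|\big)<\infty$.
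\end{itemize}
Since $H(-z)=\overline{H(z)}$, we have $\partial_vH(0)=ib(v)$ for a real linear form $b$. Multiplying $F$ and $H$ by $e^{-ib(z)}$ preserves the hypotheses, the zeros and the charges. We therefore normalize
\begin{equation}\label{eq_center}
\nabla H(0)=0 .
\end{equation}
A \emph{domain} is a bounded connected open set whose boundary is a finite union of disjoint, piecewise $C^1$ Jordan curves. Its positively oriented unit tangent is denoted $\tau$. The unit disk is $\DD$.

\subsection{An uncertainty principle for charge fluctuations}
We first identify the quantity to be minimized. Let
\begin{equation}\label{eq_J}
J_H(v)=\int_0^\infty\frac{\big|\frac{d}{dt}H(tv)\big|^2}{1-|H(tv)|^2}\,dt,
\qquad
\sigma(H,\Omega)=\frac1{2\pi^2}\int_{\partial\Omega}J_H(\tau(z))\,|dz| .
\end{equation}

\begin{theorem}[Perimeter law]\label{th_var}
Let $F_1=0$ and let $\Omega$ be a domain. Then
\[
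\lim_{R\to\infty}\tfrac1R\var[\kappa(R\Omega)]=\sigma(H,\Omega).
\]
\end{theorem}

For the GEF, $\sigma(H_0,\DD)$ is the constant of Forrester and Honner \cite{FH},
\[
\sigma_0:=\frac{\zeta(3/2)}{4\sqrt\pi}=0.368\ldots
\]
Our main result is that no other kernel does as well. We measure closeness to $H_0$ by the overlap $\lambda(H)=\frac1\pi\int_\C HH_0\,dA$. It lies in $[0,1]$ and equals $1$ only for $H=H_0$ (Section \ref{sec_states}).

\begin{theorem}[Uncertainty principle]\label{th_up}
Every twisted kernel satisfies
\[
\sigma(H,\DD)\ \ge\ \sigma_0+\tfrac16\big(1-\lambda(H)\big).
\]
In particular, $H_0$ is the unique minimizer of $\sigma(\cdot,\DD)$.
\end{theorem}

This is a second order counterpart of \cite[Theorem 1.11]{HKR}, according to which generalized Gaussian windows minimize the \emph{expected number} of zeros. That number depends only on the derivatives of $H$ of order at most two at the origin, and the theorem follows from Heisenberg's inequality. The variance depends on $H$ at all distances.

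\subsection{Non-optimality of the GEF on other domains}
One might expect the GEF to be optimal on every domain, or at least the GEF on a disk to be optimal among all kernels and all domains of a given area. Both statements are false.

Call $\Omega$ \emph{balanced} if $\int_{\partial\Omega}\tau^k\,|dz|=0$ for all even $k\geq 2$. This means that the direction of the tangent line is uniformly distributed under arc length. A convex domain is balanced exactly when it has constant width.

\begin{theorem}\label{th_shape}
\begin{itemize}
\item[(i)] $H_0$ minimizes $\sigma(\cdot,\Omega)$ if and only if $\Omega$ is balanced.
\item[(ii)] For every polygon $\Omega$ there is a kernel $H$ such that $\sigma(H,\Omega)<\sigma(H_0\circ S,\Omega)$ for all $S\in SL_2(\R)$.
\item[(iii)] As $H$ ranges over all kernels, $S$ over $SL_2(\R)$ and $\Omega$ over domains of area $\pi$,
\[
\frac18\ \le\ \inf_{H,\Omega}\sigma(H,\Omega)\ <\ \sigma_0\ =\ \min_{S,\Omega}\sigma(H_0\circ S,\Omega).
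\]
\end{itemize}
In each case, the kernels that improve on the Gaussian ones can be taken to come from Schwartz windows.
\end{theorem}

The strict inequality in (iii) is obtained with a combination of the Hermite functions $h_0$ and $h_4$, on a smooth convex domain with fourfold symmetry. We do not determine the infimum in (iii), nor the optimal kernel for an unbalanced domain. In all of these results the kernel is fixed while $R\to\infty$.

\subsection{Limit laws}
We now allow a mean. The expected charge is then
\begin{equation}\label{eq_mean}
\E[\kappa(\Omega)]=\frac{|\Omega|}\pi+\frac1{2\pi}\int_{\partial\Omega}\big(1-e^{-|F_1|^2}\big)\im\frac{\D_\tau F_1}{F_1}\,|dz|;
\end{equation}
see Section \ref{sec_comp}. The next theorem shows that the bound of \cite{FHKR} always has the right order, and it identifies the law.

\begin{theorem}[Central limit theorem]\label{th_clt}
Fix $H$, a domain $\Omega$ and $A>0$. There are $c,C,R_0>0$ such that
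\[
cR\le\var[\kappa(R\Omega)]\le CR\qquad\text{whenever } R\ge R_0 \text{ and } \|F_1\|_*\le A.
\]
Moreover, if $\mathcal N$ is a standard real normal variable, then
\[
\lim_{R\to\infty}\ \sup_{\|F_1\|_*\le A}\ \sup_{x\in\R}\ \bigg|\mathbb P\bigg[\frac{\kappa(R\Omega)-\E[\kappa(R\Omega)]}{\sqrt{\var[\kappa(R\Omega)]}}\le x\bigg]-\mathbb P[\mathcal N\le x]\bigg|=0 .
\]
\end{theorem}

Smooth statistics are governed by the quadratic form
\begin{equation}\label{eq_T}
T_H(v)=\frac1{4\pi^2}\int_\C\frac{|\partial_vH(u)|^2-(\im v\bar u)^2|H(u)|^2}{1-|H(u)|^2}\,dA(u).
\end{equation}
We regard the gradient of a real function as a complex number.

\begin{theorem}[Gaussian free field limit]\label{th_gff}
Let $F_1=0$ and let $\varphi\in C_c^\infty(\C)$ be real-valued. As $R\to\infty$,
\[
\sum_{F(z)=0}\kappa_z\,\varphi(z/R)-\frac{R^2}\pi\int_\C\varphi\,dA
\]
converges in law to a centered normal variable of variance $\int_\C T_H(i\nabla\varphi)\,dA$. The form $T_H$ is positive definite unless $H$ is a generalized Gaussian kernel, in which case $T_H=0$.
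\end{theorem}

Thus, for every other kernel, the centered charge converges in suitable linear coordinates to a non-zero multiple of the Laplacian of the Gaussian free field. This is how Ginibre eigenvalues behave \cite{RV}. For GEF zeros the same statistics have variance of order $R^{-2}$ \cite{ST}.

\subsection{Applications in statistical signal processing}\label{sec_intro_tf}
Let $g\in\mathcal S(\R)$ be a window with $\|g\|_2=1$, and let
\[
V_gf(x,y)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi ity}\,dt .
\]
A time-frequency shift of $g$ only translates the zeros of $V_gf$, so we assume that $|g|^2$ and $|\hat g|^2$ have barycenter $0$. Let $\mathcal W$ be standard complex white noise. We denote by $N_R(f)$ the sum of the winding numbers of the zeros of $V_g(f+\mathcal W)$ in the disk of radius $R$ about the origin. For $g=h_0=2^{1/4}e^{-\pi t^2}$ this is, up to sign, the number of spectrogram zeros, which is the statistic behind zero-based filtering and detection \cite{Fl,BFC}.

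\begin{theorem}\label{th_stft}
\begin{itemize}
\item[(i)] For pure noise,
\[
\lim_{R\to\infty}\frac{\var[N_R(0)]}R\ \ge\ \frac{\zeta(3/2)}4+\frac{\sqrt\pi}6\big(1-|\langle g,h_0\rangle|^2\big),
\]
with equality for $g=h_0$.
\item[(ii)] Let $A>0$. As $R\to\infty$, we have $\var[N_R(f)]\asymp R$ and $N_R(f)$ is asymptotically normal, uniformly over all $f\in\mathcal S'(\R)$ with $\|V_gf\|_\infty\le A$.
\end{itemize}
\end{theorem}

By Theorem \ref{th_shape}(ii), the conclusion of (i) is reversed on rectangles: some Schwartz window gives a smaller asymptotic variance than every Gaussian window.

Both limit laws also say something about the GEF itself. By \cite[Lemma 9.1]{FHKR}, Theorem \ref{th_clt} applies to the number of zeros of the GEF plus any entire function $G_1$ for which $G_1H_0$ is bounded. By \cite[Section 9.2]{FHKR}, Theorem \ref{th_gff} applies, with a non-zero limit, to the saddle points minus the local maxima of the Gaussian spectrogram of white noise.

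\subsection{Methods and related literature}
For the GEF with zero mean, the perimeter law and asymptotic normality in general domains are due to Buckley and Sodin \cite{BS}, and normality of smooth statistics to Sodin and Tsirelson \cite{ST}. For radial kernels and disks, the limit in Theorem \ref{th_var} was studied in \cite[Theorem 1.14]{HKR} by a Kac-Rice computation.\footnote{The expression printed in the arXiv version of that theorem is half of \eqref{eq_J}. The normalization in \eqref{eq_J} agrees with the value for the GEF in \cite{FH,BS}.} The number $2J_H(v)$ is the diffusion constant for the winding of the stationary process $t\mapsto F_0(tv)$. It was found by Le Doussal, Etzioni and Horovitz \cite{LEH} for real covariances, and established in general, together with a central limit theorem, by Buckley and Feldheim \cite{BF}. Screening of charges in stationary fields is discussed in \cite{BD,Wi}. Two-point functions for Hermite windows were recently computed in \cite{AS,BMPN}. We know of no earlier limit law for the charge of a GWHF other than the centered GEF and its linear images, and of no earlier result on the minimization of $\sigma$.

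We start from the covariant form of Poincar\'e's formula in \cite{FHKR}. The use of Wiener chaos for a central limit theorem is also suggested there. We expand the boundary integrand rather than the counting measure. This integrand is not square integrable, but it is linear in the derivative of $F$, and this yields a correlation inequality of the type of Arcones \cite{Ar} that is uniform in the mean. The lower bound on the variance uses the idea of Chapman and Robbins \cite{CR}: we exhibit many nearly independent signals, each of which changes the expected charge.

Theorem \ref{th_up} cannot be proved one chaos at a time. The lowest chaos contributes $\int_0^\infty|\frac d{dt}H(tv)|^2dt$ to $J_H(v)$, and this decreases if $H_0$ is replaced by $(1-\varepsilon)H_0+\varepsilon H_0^N$ with $N$ large and $\varepsilon$ small. The key observation is that the full sum $J_H$ is a \emph{convex} function of $H$. Twisted kernels are linear images of density operators, so global minimality reduces to one linear inequality for each Laguerre polynomial.

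\subsection{Organization}
Section \ref{sec_pre} collects preliminaries, and Section \ref{sec_chaos} develops the chaos expansion. Section \ref{sec_var} proves Theorem \ref{th_var} and the lower bound on the variance. The limit laws are proved in Section \ref{sec_lim}. Theorems \ref{th_up} and \ref{th_shape} are proved in Sections \ref{sec_up} and \ref{sec_shape}, which rely only on Section \ref{sec_pre} and on a computation in Appendix \ref{app}. Section \ref{sec_app} treats the short-time Fourier transform.

\section{Preliminaries on Twisted Kernels}\label{sec_pre}

\subsection{Notation}
Area measure is $dA$, and $B_r(z)$ is the disk of center $z$ and radius $r$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $H$, on $\Omega$ or $\varphi$, and on a bound $A$ for $\|F_1\|_*$. They do not depend on $R\ge2$, or otherwise on $F_1$. We write $(a)_k=a(a+1)\cdots(a+k-1)$. The Laguerre polynomials $L_k$ are orthonormal for $e^{-s}ds$ on $(0,\infty)$, and $L_k(0)=1$.

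\subsection{Covariances}
Let $u=z-w$ and let $v,v'$ be unit vectors. Differentiating \eqref{eq_cov} gives
\begin{equation}\label{eq_covs}
\begin{aligned}
\E\big[\D_vF_0(z)\overline{F_0(w)}\big]&=e^{i\im(z\bar w)}\,\D_vH(u),\\
\E\big[\D_vF_0(z)\overline{\D_{v'}F_0(w)}\big]&=-e^{i\im(z\bar w)}\,\D_v\overline\D_{v'}H(u).
\end{aligned}
\end{equation}
Both are $O(\omega(u))$. By \eqref{eq_center}, $\D_vF_0(z)$ is independent of $F_0(z)$.

The symmetry of $H$ shows that $-(\D_vH)(-u)$ is the complex conjugate of $\overline\D_vH(u)$. Hence $\overline\D_vH$ is also $O(\omega)$. Taking sums and differences, we get
\begin{equation}\label{eq_decay}
|\nabla H(u)|+|u||H(u)|\lesssim\omega(u).
\end{equation}
We also have
\begin{equation}\label{eq_low}
1-|H(u)|^2\gtrsim\min\{1,|u|^2\},\qquad |\D_vH(u)|^2\lesssim1-|H(u)|^2 .
\end{equation}
The first bound is \cite[Proposition 2.4]{FHKR} combined with the decay of $H$. The second follows from the first, because $\D_vH(0)=0$.

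For $u\neq0$ define
\[
\K(u;v,v')=-\frac{\re\big[(\D_vH)(u)\,(\D_{v'}H)(-u)\big]}{1-|H(u)|^2}.
\]
This is real bilinear in $(v,v')$, and
\begin{equation}\label{eq_K}
|\K(u;v,v')|\lesssim\omega(u)^2|v||v'|,\qquad
\K(u;v,v)=\frac{|\partial_vH(u)|^2-(\im v\bar u)^2|H(u)|^2}{1-|H(u)|^2}.
\end{equation}

\subsection{Density operators}\label{sec_states}
For $z=x+iy$, define a unitary operator on $L^2(\R)$ by
\[
U(z)f(t)=e^{-ixy}e^{2i\sqrt\pi yt}f(t-x/\sqrt\pi).
\]
Then $U(z)U(w)=e^{i\im(z\bar w)}U(z+w)$. The quantum Bochner theorem \cite[Section 5.4]{Ho} states that if $H$ is continuous, $H(0)=1$ and \eqref{eq_cov} is positive semi-definite, then
\[
H(z)=\tr[\rho\,U(z)]
\]
for a positive operator $\rho$ of trace one. The \emph{kernel of a window} $g$ is $H(z)=\langle U(z)\bar g,\bar g\rangle$. For a normalized Schwartz window it satisfies the hypotheses of Section \ref{sec_ass} \cite[Lemma 9.2]{FHKR}.

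The normalized Hermite functions $h_k$ satisfy \cite[Theorem 1.104]{Fo}
\begin{equation}\label{eq_herm}
\langle U(z)h_0,h_k\rangle=\frac{z^k}{\sqrt{k!}}H_0(z),\qquad\langle U(z)h_k,h_k\rangle=L_k(|z|^2)H_0(z),
\end{equation}
and $\langle U(re^{i\theta})h_j,h_k\rangle=e^{i(k-j)\theta}\langle U(r)h_j,h_k\rangle$. Consequently, with $\lambda_k=\langle\rho h_k,h_k\rangle$,
\begin{equation}\label{eq_avg}
\frac1{2\pi}\int_0^{2\pi}H(re^{i\theta})\,d\theta=\sum_{k\ge0}\lambda_kL_k(r^2)e^{-r^2/2},\qquad\lambda_k\ge0,\quad\sum_k\lambda_k=1 .
\end{equation}
By orthogonality, $\lambda(H)=\lambda_0$. It equals $1$ only if $\rho$ is the projection onto $h_0$, that is, if $H=H_0$.

If $S\in SL_2(\R)$, then $F_0\circ S$ has kernel $H\circ S$, which again satisfies our hypotheses. If $H$ comes from a Schwartz window, so does $H\circ S$ \cite[Chapter 4]{Fo}. Since $J_H$ is even and homogeneous of degree one,
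\begin{equation}\label{eq_S}
\sigma(H\circ S,\Omega)=\sigma(H,S\Omega).
\end{equation}

\subsection{Poincar\'e's formula}
Almost surely, the zeros of $F$ are non-degenerate and avoid any given null set; see \cite[Lemma 3.1]{FHKR} and its proof. The form $\im(dF/F)$ is then locally integrable, closed away from the zeros, and has period $2\pi\kappa_z$ around each zero $z$. It is the sum of the form $v\mapsto\im(\D_vF/F)$ and of $\im(\bar z\,dz)$, whose differential is $2\,dA$.

To treat sharp and smooth statistics together, we use a measure $m$ and a unit vector field $v$ of one of two kinds:
\begin{itemize}
\item[(a)] $m$ is arc length on $\partial(R\Omega)$ and $v=\tau$;
\item[(b)] $v\,dm=-iR^{-1}(\nabla\varphi)(z/R)\,dA(z)$.
\end{itemize}
Set
\[
Z(z)=\im\frac{\D_{v(z)}F(z)}{F(z)},\qquad W=\int Z\,dm .
\]
By Stokes' theorem, in cases (a) and (b) respectively,
\begin{equation}\label{eq_poinc}
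\kappa(R\Omega)=\frac{R^2|\Omega|}\pi+\frac W{2\pi},\qquad
\sum_{F(z)=0}\kappa_z\varphi(z/R)=\frac{R^2}\pi\int\varphi\,dA+\frac W{2\pi}.
\end{equation}
In both cases $m(\C)\lesssim R$, and
\begin{equation}\label{eq_closed}
\int\partial_{v(z)}\psi(z)\,dm(z)=0,\qquad\psi\in C^1(\C).
\end{equation}
Let $\Lambda=\sup_z\int\omega(z-w)\,dm(w)$. In case (a) we have $m(B_r(z))\lesssim r$, and so $\Lambda\lesssim1$. In case (b), $\Lambda\lesssim R^{-1}\log R$.

\section{Chaos Expansion of the Charge}\label{sec_chaos}

We use the Wiener chaos of the real Gaussian Hilbert space generated by $\re F_0$ and $\im F_0$; see \cite{Ja,NP}. We write $I_n$ for the $n$-th multiple integral, $\otimes_r$ for contractions, and colons for Wick products.

\subsection{The chaotic components}\label{sec_comp}
Fix $z$ and abbreviate
\[
X=F_0(z),\quad Y=\D_{v(z)}F_0(z),\quad f=F_1(z),\quad f'=\D_{v(z)}F_1(z),\quad\Phi(x)=\frac1{f+x}.
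\]
Then $Z(z)=\im[(Y+f')\Phi(X)]$, and $X,Y$ are independent. The variable $\Phi(X)$ is bounded in $L^{3/2}$ uniformly in $f$, so its Hermite coefficients exist. Let $\Phi_n$ be its Hermite component of total degree $n$, with $\Phi_{-1}=0$. Define
\begin{equation}\label{eq_Zn}
Z_n(z)=\im\big[Y\Phi_{n-1}+f'\Phi_n\big],\qquad W_n=\int Z_n\,dm .
\end{equation}
These variables belong to the $n$-th chaos.

Averaging over circles gives, for $s>0$,
\begin{equation}\label{eq_newton}
\E\Big[\frac1{y+sX}\Big]=\frac{1-e^{-|y|^2/s^2}}y .
\end{equation}
In particular $\E[Z(z)]=Z_0(z)=(1-e^{-|f|^2})\im(f'/f)$, which proves \eqref{eq_mean}.

\begin{lemma}\label{lem_comp}
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that $\sum_{n\le N}\E|\Phi_n|^2\le C\log N$ for all $N\ge2$.
\item[(ii)] If $\sum_n\E[W_n^2]<\infty$, then $W=\sum_nW_n$ in $L^2$.
\end{itemize}
\end{lemma}
\begin{proof}
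(i) Let $t=1-1/N$. By Mehler's formula, the function $x\mapsto\E\,\Phi(tx+\sqrt{1-t^2}X)$ has Hermite components $t^n\Phi_n$. By \eqref{eq_newton}, it is bounded by $\min\{|f+tx|^{-1},(1-t^2)^{-1/2}\}$. The density of $f+tX$ is at most $4/\pi$, so $\sum_nt^{2n}\E|\Phi_n|^2\le C\log N$. Finally, $t^{2n}\ge1/16$ for $n\le N$.

(ii) Let $Q$ belong to the $n$-th chaos. Its conditional expectation given $(X,Y)$ lies in the $n$-th chaos generated by $(X,Y)$. Hence $\E[Z(z)Q]=\E[Z_n(z)Q]$. Since $Z(z)$ is bounded in $L^{3/2}$, Fubini's theorem gives $\E[WQ]=\E[W_nQ]$. Thus $W-\sum_nW_n\in L^{3/2}$ annihilates all polynomials, and these are dense in $L^3$ \cite[Theorem 2.11]{Ja}.
\end{proof}

\subsection{Covariance estimates}
\begin{lemma}\label{lem_fixed}
Let $n\ge1$ and write $W_n=I_n(g_n)$ with $g_n$ symmetric. There is a constant $C_n$, independent of $R$ and of $F_1$ with $\|F_1\|_*\le A$, such that
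\[
\E[W_n^2]\le C_n\,m(\C)\Lambda,\qquad\|g_n\otimes_rg_n\|^2\le C_n\,m(\C)\Lambda^3,\quad1\le r\le n-1 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem_comp}(i), $Z_n(z)$ is a linear combination, with bounded coefficients, of Wick products of $n$ factors taken from $\re X,\im X,\re Y,\im Y$. The covariance of a factor at $z$ with a factor at $w$ is $O(\omega(z-w))$. This gives the first bound.

With $\omega_{jk}=\omega(z_j-z_k)\le1$, the squared contraction is at most a constant times
\[
\int\omega_{12}^r\,\omega_{34}^r\,\omega_{13}^{n-r}\,\omega_{24}^{n-r}\,dm^{\otimes4}\le\int\omega_{12}\,\omega_{34}\,\omega_{13}\,dm^{\otimes4}\le m(\C)\Lambda^3 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop_tail}
In case (a), $\sum_{n>N}\E[W_n^2]\lesssim R\,N^{-1/2}\log N$ for all $N\ge3$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1}. Let $n\ge4$ and $\varrho=|H(z-w)|$. Let $E_z$ be the real span of $\re F_0(z)$ and $\im F_0(z)$, and let $\Pi_z$ be the orthogonal projection onto $E_z$. The restriction of $\Pi_w$ to $E_z$ has norm $\varrho$. If $\eta\in\{\re Y,\im Y\}$ is taken at $z$, then $\eta\perp E_z$, and \eqref{eq_covs} and \eqref{eq_low} give $\|\Pi_w\eta\|^2\lesssim1-\varrho^2$.

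By \eqref{eq_Zn}, $Z_n(z)$ is the sum of two terms of the form $\eta p$ and one term $q$. Here $p=I_{n-1}(a)$ and $q=I_n(b)$, where $a$ and $b$ are symmetric tensors over $E_z$, and $\eta p=I_n(\eta\otimes a)$. We mark the corresponding objects at $w$ with primes.

The covariance of two multiple integrals is a sum over the $n!$ matchings of their slots. For $\eta p$ and $\eta'p'$, exactly $(n-1)!$ matchings pair $\eta$ with $\eta'$. The other $(n-1)(n-1)!$ pair $\eta$ with a slot of $a'$, and $\eta'$ with a slot of $a$. Since $\|p\|^2=(n-1)!\|a\|^2$ and $\|q\|^2=n!\|b\|^2$, we obtain
\begin{align*}
|\E[\eta p\,\eta'p']|&\le\big(|\E[\eta\eta']|\,\varrho^{n-1}+(n-1)\|\Pi_w\eta\|\|\Pi_z\eta'\|\,\varrho^{n-2}\big)\|p\|\|p'\|,\\
|\E[\eta p\,q']|&\le\sqrt n\,\|\Pi_w\eta\|\,\varrho^{n-1}\|p\|\|q'\|,\\
|\E[q\,q']|&\le\varrho^n\|q\|\|q'\| .
\end{align*}
Let $b_n(z)^2=\E|\Phi_{n-1}|^2+\E|\Phi_n|^2$. Then, uniformly in $n$,
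\[
|\E[Z_n(z)Z_n(w)]|\lesssim b_n(z)b_n(w)\big(1+n(1-\varrho^2)\big)\varrho^{n-2}.
\]

\noindent{\bf Step 2}. We have $\varrho^{n-2}\le\varrho\cdot\varrho^{n/4}\le\varrho\,e^{-n(1-\varrho^2)/8}$. By \eqref{eq_low}, it follows that for some $c>0$,
\[
|\E[Z_n(z)Z_n(w)]|\lesssim\big(b_n(z)^2+b_n(w)^2\big)\,\omega(z-w)\,e^{-cn\min\{1,|z-w|^2\}}.
\]
Since $m(B_r(z))\lesssim r$, integration gives $\E[W_n^2]\lesssim n^{-1/2}\int b_n^2\,dm$. Apply Lemma \ref{lem_comp}(i) on the blocks $2^jN<n\le2^{j+1}N$. This gives $\sum_{n>N}n^{-1/2}b_n(z)^2\lesssim N^{-1/2}\log N$ for every $z$, and the claim follows.
\end{proof}

In case (a), the last three results give
\begin{equation}\label{eq_upper}
W=\sum_{n\geq 0}W_n\ \text{ in }L^2,\qquad\var[W]\lesssim R .
\end{equation}

\section{Variance of the Charge}\label{sec_var}

\subsection{An exact formula for zero mean}
\begin{prop}\label{prop_exact}
Let $F_1=0$. In both cases (a) and (b), $W=\sum_{n\ge1}W_{2n}$ in $L^2$, and, with $u=z-w$,
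\begin{align}
\E[W_{2n}^2]&=\iint\big(1-|H(u)|^2\big)|H(u)|^{2n-2}\,\K(u;v(z),v(w))\,dm(z)\,dm(w),\label{eq_varn}\\
\var[W]&=\iint\K(u;v(z),v(w))\,dm(z)\,dm(w).\label{eq_varW}
\end{align}
\end{prop}
\begin{proof}
The Hermite expansion of $\Phi$ is obtained from the Taylor expansion of $y\mapsto\E\,\Phi(y+X)$ by replacing monomials with Wick products. By \eqref{eq_newton}, that Taylor expansion is $\sum_{n\ge1}(-1)^{n-1}y^{n-1}\bar y^n/n!$. Thus $Z_n=0$ for odd $n$ and for $n=0$, while
\[
Z_{2n}(z)=\frac{(-1)^{n-1}}{n!}\im P,\qquad P=\ :\!YX^{n-1}\bar X^n\!:\ .
\]
Use primes for the variables at $w$, and set
\[
k=\E[X\bar X'],\quad k_1=\E[Y\bar X'],\quad k_2=\E[X\bar Y'],\quad k_{12}=\E[Y\bar Y'].
\]
Wick's formula gives $\E[P\bar P']=n!(n-1)!\,M$ and $\E[PP']=(n!)^2M'$, where
\[
M=\bar k^n\big(k_{12}k^{n-1}+(n-1)k_1k_2k^{n-2}\big),\qquad M'=|k|^{2n-2}k_1\bar k_2 .
\]
Therefore $\E[Z_{2n}(z)Z_{2n}(w)]=\frac1{2n}\re M-\frac12\re M'$.

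Now differentiate $|k|^{2n}=k^n\bar k^n$ once in $z$ along $v(z)$ and once in $w$ along $v(w)$. The zeroth order terms of the twisted derivatives cancel between $k^n$ and $\bar k^n$, so
\[
\partial_{v(z)}\partial_{v(w)}|k|^{2n}=2n\re M+2n^2\re M'.
\]
Hence
\[
\E[Z_{2n}(z)Z_{2n}(w)]=\frac1{4n^2}\,\partial_{v(z)}\partial_{v(w)}|k|^{2n}-\re M' .
\]
The first term integrates to zero by \eqref{eq_closed}. By \eqref{eq_covs}, $k_1\bar k_2=(\D_{v(z)}H)(u)\,(\D_{v(w)}H)(-u)$, and \eqref{eq_varn} follows. We sum over $n$ using \eqref{eq_K} and apply Lemma \ref{lem_comp}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_var}]
By \eqref{eq_poinc} and \eqref{eq_varW},
\[
\frac{\var[\kappa(R\Omega)]}R=\frac1{4\pi^2}\int_{\partial\Omega}\bigg(\int_{\partial(R\Omega)}\K(Rz-w;\tau(z),\tau(w))\,|dw|\bigg)|dz| .
\]
The inner integral is $O(\Lambda)=O(1)$. If $z$ is not a corner, then near $z$ the boundary is a single $C^1$ arc, and the rest of the boundary contributes $O(R^{-3})$. Parametrize the dilated arc by arc length. By \eqref{eq_K} and dominated convergence, the inner integral tends to
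\[
\int_\R\K(t\tau(z);\tau(z),\tau(z))\,dt=2J_H(\tau(z)).
\]
A second application of dominated convergence finishes the proof.
\end{proof}

\subsection{A lower bound for arbitrary mean}
\begin{prop}\label{prop_lower}
In case (a), there are $c,R_0>0$ such that $\var[W]\ge cR$ whenever $R\ge R_0$ and $\|F_1\|_*\le A$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1}. The function $\Psi(a,a')=(1-e^{-|a|^2})\im(a'/a)$ is smooth on $\C^2$. Let $\xi$ be in the closed complex span of the values of $F_0$, and put
\[
h(z)=\E[F_0(z)\bar\xi],\qquad\mathcal E(\xi)=\exp\big(2\re\xi-\E|\xi|^2\big).
\]
By the Cameron-Martin formula, the density $\mathcal E(\xi)$ changes the mean of $F$ to $F_1+h$. Hence, by \eqref{eq_mean},
\begin{equation}\label{eq_CM}
\E[W\mathcal E(\xi)]=\int\Psi\big(F_1+h,\D_\tau(F_1+h)\big)\,dm .
\end{equation}
Also, $\E[\mathcal E(\xi)]=1$ and $\E[\mathcal E(\xi)\mathcal E(\xi')]=\exp(2\re\E[\xi\bar\xi'])$.

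\noindent{\bf Step 2}. Fix a point $z_*\in\partial\Omega$ that is not a corner, and let $e=\tau(z_*)$. On the line $\R e$ we have $\D_e=\partial_e$, and $F_0$ is stationary with covariance $\phi(t)=H(te)$. By \eqref{eq_decay}, $|\phi(t)|\lesssim(1+|t|)^{-3}$. Thus $p(x)=\frac1{2\pi}\int\phi(t)e^{-ixt}dt$ is a continuous probability density, and we can choose $x_1<x_2$ with $p(x_1),p(x_2)>0$. For $\lambda,L>0$ let
\[
\xi_j=\frac\lambda{2\pi p(x_j)}\int_0^Le^{-ix_jt}F_0(te)\,dt,\qquad j=1,2.
\]
Let $h_j$ be the corresponding shifts, and put $y_j(s)=h_j(se)$. Then
\[
y_j(s)=\frac\lambda{2\pi p(x_j)}\int_0^Le^{ix_jt}\phi(s-t)\,dt,\qquad
y_j'(s)=ix_jy_j(s)+\frac{\lambda\big(\phi(s)-e^{ix_jL}\phi(s-L)\big)}{2\pi p(x_j)}.
\]
Consequently,
\[
(y_j(s),y_j'(s))=\lambda e^{ix_js}1_{[0,L]}(s)\,(1,ix_j)+O\big(\lambda\,\omega(s)+\lambda\,\omega(s-L)\big),
\]
with a constant independent of $L$.

As $\lambda\to\infty$, $\Psi(a+\lambda e^{ix_js},a'+ix_j\lambda e^{ix_js})\to x_j$ uniformly for $s\in\R$ and $|a|,|a'|\le A$. Fix $\lambda$ so that the error is at most $(x_2-x_1)/4$. Since $\Psi$ is Lipschitz on bounded sets, for all $T\ge L$ and all measurable functions $a,a'$ bounded by $A$,
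\begin{equation}\label{eq_line}
\int_{-T}^T\big[\Psi(a+y_2,a'+y_2')-\Psi(a+y_1,a'+y_1')\big]\,ds\ge\tfrac12(x_2-x_1)L-C,
\end{equation}
where $C$ does not depend on $L$, $T$, $a$ or $a'$. Fix $L$ so that the right-hand side is at least $3$.

\noindent{\bf Step 3}. For $z_0\in\partial(R\Omega)$ let $V_{z_0}=\mathcal E(\xi_2)-\mathcal E(\xi_1)$, where the $\xi_j$ are now formed with $\mathcal T_{-z_0}F_0$ in place of $F_0$. We claim that there is an arc $I\subset\partial\Omega$ around $z_*$ such that
\begin{equation}\label{eq_resp}
\E[WV_{z_0}]\ge1,\qquad z_0\in RI,\quad R\ge R_0 .
\end{equation}

Twisted shifts preserve $\|F_1\|_*$ and the law of $F_0$, and they translate $Z$. We may therefore move $z_0$ to the origin. By \eqref{eq_CM}, $\E[WV_{z_0}]$ is the boundary integral of a difference of two values of $\Psi$. This difference is $O(\omega(z))$, because $|h_j|+|\D_\tau h_j|\lesssim\omega$. Fix $T\geq L$ so large that the part of the boundary outside $B_{T/2}(0)$ contributes at most $1$ in absolute value.

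Let $\gamma$ be the arc length parametrization of the boundary with $\gamma(0)=0$. Given $\eta>0$, we can choose $I$ and $R_0$ so that $|\gamma'-e|\le\eta$ on $[-T,T]$, and so that $\gamma([-T,T])$ contains all boundary points in $B_{T/2}(0)$. If $\eta$ is small, replacing $(h_j,\D_{\gamma'}h_j)(\gamma(s))$ by $(y_j,y_j')(s)$ changes the integral over $[-T,T]$ by at most $1$. Now \eqref{eq_resp} follows from \eqref{eq_line}, applied with $(a,a')=(F_1,\D_{\gamma'}F_1)\circ\gamma$.

\noindent{\bf Step 4}. Choose $M\asymp R$ points $z_i\in RI$ at mutual distances at least $1$, and let $V=\sum_iV_{z_i}$. Then $\E[V]=0$ and $\E[WV]\ge M$. By Step 1 and the decay of $H$,
\[
\E[V^2]\lesssim\sum_{i,k}\omega(z_i-z_k)\lesssim M .
\]
By Cauchy-Schwarz, $\var[W]\ge M^2/\E[V^2]\gtrsim R$.
\end{proof}

\section{Limit Laws: Proofs of Theorems \ref{th_clt} and \ref{th_gff}}\label{sec_lim}

We use the following consequence of the fourth moment theorem \cite[Theorem 6.3.1]{NP}. Let $G^{(j)}=\sum_{n\ge1}I_n(g_n^{(j)})$, and assume that, as $j\to\infty$:
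\begin{itemize}
\item the variance of the $n$-th term tends to a limit $s_n^2$, and $\sum_ns_n^2<\infty$;
\item $\|g_n^{(j)}\otimes_rg_n^{(j)}\|\to0$ for $1\le r\le n-1$;
\item the variance of the sum over $n>N$ tends to $0$ as $N\to\infty$, uniformly in $j$.
\end{itemize}
Then $G^{(j)}$ converges in law to a centered normal variable of variance $\sum_ns_n^2$.

\begin{proof}[Proof of Theorem \ref{th_clt}]
The variance bounds are \eqref{eq_upper} and Proposition \ref{prop_lower}.

Take any sequence $R_j\to\infty$ and any means with $\|F_1^{(j)}\|_*\le A$. Let $G^{(j)}=(W-\E[W])/\sqrt{R_j}$. By Lemma \ref{lem_fixed}, we may pass to a subsequence along which the variance of every chaotic component converges. The same lemma shows that the squared contractions of order $n$ are $O_n(1/R_j)$. Proposition \ref{prop_tail} controls the tails.

Hence $\var[G^{(j)}]$ converges to $s^2=\sum_ns_n^2$, and $G^{(j)}$ converges in law to $s\mathcal N$. Proposition \ref{prop_lower} gives $s>0$. The limiting distribution function is continuous, so the distribution functions converge uniformly. Since the sequences were arbitrary, the theorem follows.
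\end{proof}

\begin{proof}[Proof of Theorem \ref{th_gff}]
\noindent{\bf Step 1}. We are in case (b). Let $V=-i\nabla\varphi$. By \eqref{eq_varn},
\[
\E[W_{2n}^2]=\iint\big(1-|H(u)|^2\big)|H(u)|^{2n-2}\,\K\big(u;V(x),V(x-u/R)\big)\,dA(u)\,dA(x).
\]
By \eqref{eq_K}, this converges to $\int T_n(V)\,dA$, where
\[
T_n(v)=\int_\C|H|^{2n-2}\big(|\partial_vH|^2-(\im v\bar u)^2|H|^2\big)\,dA(u),\qquad\sum_{n\ge1}T_n=4\pi^2T_H .
\]
Similarly, $\sum_{n>N}\E[W_{2n}^2]\lesssim\int|H|^{2N}\omega^2\,dA$, which tends to $0$ uniformly in $R$. By Lemma \ref{lem_fixed}, the squared contractions of order $n$ are $O_n(R^{-2}\log^3R)$. The convergence in law follows from \eqref{eq_poinc}.

\noindent{\bf Step 2}. As a limit of variances, $\int T_n(i\nabla\varphi)\,dA\ge0$ for every $\varphi$. Take $\varphi(x)=t^{-1}\chi(x)\sin(t\re(x\bar\xi))$, with $\chi\in C_c^\infty$ and $\xi\in\C$, and let $t\to\infty$. This shows that each form $T_n$ is positive semi-definite.

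By \eqref{eq_center} and \eqref{eq_low}, $H(u)=1-\frac12u\cdot Bu+O(|u|^3)$ for a real positive definite matrix $B$. Substitute $u/\sqrt n$ for $u$ in $T_n$. Dominated convergence, justified by \eqref{eq_decay} and \eqref{eq_low}, gives
\[
\lim_{n\to\infty}n^2T_n(v)=\int_\C\big((v\cdot Bu)^2-(\im v\bar u)^2\big)e^{-u\cdot Bu}\,dA(u)
=\frac{\pi\,(v\cdot Bv)}{2\sqrt{\det B}}\Big(1-\frac1{\det B}\Big).
\]
Hence $\det B\ge1$, and $T_H$ is positive definite if $\det B>1$.

\noindent{\bf Step 3}. Suppose that $\det B=1$. After composing $H$ with an element of $SL_2(\R)$, we may assume that $B$ is the identity. Then \eqref{eq_cov} gives
\[
\E\big|(\bar\partial+z/2)F_0(z)\big|^2=-\partial\bar\partial H(0)-\tfrac12=0,
\]
where $\partial,\bar\partial$ are the Wirtinger derivatives. Consequently $(\bar\partial+z/2)H=0$, which means that $H/H_0$ is entire. Its conjugate is also entire, because $\overline{H(z)}=H(-z)$. So $H=H_0$.

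For $H_0$, the numerator in \eqref{eq_T} is $\big((\re v\bar u)^2-(\im v\bar u)^2\big)e^{-|u|^2}$. It has mean zero on circles, so $T_{H_0}=0$. Finally, $T_{H\circ S}(v)=T_H(Sv)$.
\end{proof}

\section{The Uncertainty Principle: Proof of Theorem \ref{th_up}}\label{sec_up}

\subsection{Convexity}
For a real function $y$ on $[0,\infty)$ let
\[
\mathcal J(y)=\int_0^\infty\frac{y'^2}{1-y^2}\,dr .
\]
The Gaussian profile $y_0(r)=e^{-r^2/2}$ gives
\[
J_0:=\mathcal J(y_0)=\int_0^\infty\frac{r^2\,dr}{e^{r^2}-1}=\frac{\sqrt\pi}4\,\zeta(3/2)=\pi\sigma_0 .
\]
Define
\[
\beta(r)=\frac{y_0'(r)}{1-y_0(r)^2},\qquad\mu(s)=\frac{s-1+e^{-s}}{(1-e^{-s})^2}.
\]
The next identity shows that $\mathcal J$ lies above its tangent at $y_0$.

\begin{lemma}\label{lem_id}
Let $y(r)=\re H(re)$ with $|e|=1$, and let $\delta=y-y_0$. Then
\[
\mathcal J(y)=J_0-2\int_0^\infty\mu(r^2)\,y_0\,\delta\,dr+\int_0^\infty\bigg(\beta^2\delta^2+\frac{\big(\delta'+\beta(2y_0+\delta)\delta\big)^2}{1-y^2}\bigg)dr .
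\]
\end{lemma}
\begin{proof}
Completing the square gives
\[
\frac{y'^2}{1-y^2}=2\beta y'-\beta^2(1-y^2)+\frac{\big(y'-\beta(1-y^2)\big)^2}{1-y^2}.
\]
Insert $y=y_0+\delta$ and use $y_0'=\beta(1-y_0^2)$. The numerator of the last fraction becomes $(\delta'+\beta(2y_0+\delta)\delta)^2$. The other two terms become
\[
\frac{y_0'^2}{1-y_0^2}+2\beta\delta'+2\beta^2y_0\delta+\beta^2\delta^2 .
\]
Near $0$ we have $\beta=O(1/r)$, $\delta=O(r^2)$ and $\delta'=O(r)$, while $\beta$ decays rapidly at infinity. So we may integrate $\beta\delta'$ by parts without boundary terms. It remains to note that, with $s=r^2$ and $q=e^{-s}$,
\[
\beta'-\beta^2y_0=\frac{y_0}{1-q}\Big(s-1+\frac{2sq}{1-q}\Big)-\frac{y_0\,sq}{(1-q)^2}=\mu(s)\,y_0 .\qedhere
\]
\end{proof}

\subsection{An inequality for Laguerre polynomials}
\begin{lemma}\label{lem_lag}
For every $k\ge1$,
\[
d_k:=\int_0^\infty\mu(s)\big(1-L_k(s)\big)s^{-1/2}e^{-s}\,ds>\frac\pi6 .
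\]
\end{lemma}
\begin{proof}
Let $x=1-e^{-s}$, so that $s=\sum_{j\ge1}x^j/j$. Then
\[
\mu(s)=\frac{s-x}{x^2}=\frac12+\sum_{j\ge1}\frac{x^j}{j+2}.
\]
Since $j\le j+2\le3j$, the last sum lies between $s/3$ and $s$. We can thus write
\[
\mu(s)=\tfrac12+\tfrac23s+\nu(s),\qquad|\nu(s)|\le s/3 .
\]
We use the classical formula
\[
\int_0^\infty s^{\alpha-1}e^{-s}L_k(s)\,ds=\Gamma(\alpha)\frac{(1-\alpha)_k}{k!},\qquad\alpha>0 .
\]
For $k\ge1$ we have $(1/2)_k/k!\le1/2$ and $(-1/2)_k<0$. Hence the term $\frac12$ contributes at least $\sqrt\pi/4$ to $d_k$, and the term $\frac23s$ contributes at least $\sqrt\pi/3$. By Cauchy-Schwarz and orthonormality, the contribution of $\nu$ is at most
\[
\frac13\Big(\int_0^\infty se^{-s}ds\Big)^{1/2}\Big(\int_0^\infty(1-L_k)^2e^{-s}ds\Big)^{1/2}=\frac{\sqrt2}3
\]
in absolute value. Therefore $d_k\ge\frac7{12}\sqrt\pi-\frac{\sqrt2}3>0.56>\frac\pi6$.
\end{proof}

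\begin{proof}[Proof of Theorem \ref{th_up}]
Replacing $H$ by $\re H$ in \eqref{eq_J} does not increase the numerator and does not decrease the denominator. Lemma \ref{lem_id} therefore gives
\[
J_H(e^{i\theta})\ge J_0+2\int_0^\infty\mu(r^2)\,y_0(r)\big(y_0(r)-\re H(re^{i\theta})\big)\,dr .
\]
We average over $\theta$ and insert \eqref{eq_avg}. The sum and the integral may be exchanged, because $|L_k(r^2)y_0(r)|\le1$ by \eqref{eq_herm} and $\mu(r^2)y_0(r)$ is integrable. Substituting $s=r^2$ and using Lemma \ref{lem_lag}, we obtain
\[
\pi\,\sigma(H,\DD)=\frac1{2\pi}\int_0^{2\pi}J_H(e^{i\theta})\,d\theta\ \ge\ J_0+\sum_{k\ge1}\lambda_kd_k\ \ge\ \pi\sigma_0+\frac\pi6(1-\lambda_0).\qedhere
\]
\end{proof}

\section{Other Domains: Proof of Theorem \ref{th_shape}}\label{sec_shape}

\subsection{Perturbations of the Gaussian window}
Let $k\ge2$ be even and let $\alpha\in\R$. By \eqref{eq_herm}, the window $(h_0+\varepsilon e^{-i\alpha}h_k)/\sqrt{1+\varepsilon^2}$ has the real, even kernel
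\begin{equation}\label{eq_Heps}
H_\varepsilon(re^{i\theta})=\frac{y_0(r)}{1+\varepsilon^2}\Big(1+\frac{2\varepsilon r^k}{\sqrt{k!}}\cos(k\theta-\alpha)+\varepsilon^2L_k(r^2)\Big).
\end{equation}
The difference $\delta=H_\varepsilon-y_0$ is $\varepsilon r^2y_0$ times a polynomial in $r$ with bounded coefficients. It follows that $1-H_\varepsilon^2=(1-y_0^2)(1+O(\varepsilon))$, uniformly in $r$ and $\theta$. We may therefore expand the integrals of Lemma \ref{lem_id} in $\varepsilon$, with errors that are uniform in $\theta$. To first order,
\begin{equation}\label{eq_first}
J_{H_\varepsilon}(e^{i\theta})=J_0-\varepsilon c_k\cos(k\theta-\alpha)+O(\varepsilon^2),\qquad c_k=\frac4{\sqrt{k!}}\int_0^\infty\mu(r^2)r^ke^{-r^2}dr>0 .
\end{equation}

\begin{proof}[Proof of parts (i) and (ii)]
If $\Omega$ is balanced, then $\sigma(H,\Omega)=\frac{|\partial\Omega|}{2\pi}\sigma(H,\DD)$ for all $H$, because $J_H$ is even. Theorem \ref{th_up} shows that $H_0$ is the minimizer.

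Otherwise $\int_{\partial\Omega}\tau^k|dz|\ne0$ for some even $k\geq2$. Let $\alpha$ be the argument of this number. By \eqref{eq_first}, $\sigma(H_\varepsilon,\Omega)<\sigma(H_0,\Omega)$ for small $\varepsilon>0$. This proves (i).

By \eqref{eq_S},
\begin{equation}\label{eq_per}
\sigma(H_0\circ S,\Omega)=\frac{\sigma_0}{2\pi}\,|\partial(S\Omega)| .
\end{equation}
This tends to infinity with $\|S\|$, so it has a minimizer $S_*$. If $\Omega$ is a polygon, then $S_*\Omega$ is not balanced. Part (i) gives a kernel $H_\varepsilon$ that improves on $H_0$ for $S_*\Omega$. Then $H=H_\varepsilon\circ S_*$ satisfies (ii).
\end{proof}

\subsection{The upper bound in part (iii)}
The equality in (iii) follows from \eqref{eq_per} and the isoperimetric inequality. For the strict inequality, take $k=4$ and $\alpha=0$ in \eqref{eq_Heps}. Let $z_j=\zeta(j+\frac12)/\zeta(\frac32)$. In Appendix \ref{app} we show that
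\begin{equation}\label{eq_second}
\frac{J_{H_\varepsilon}(e^{i\theta})}{J_0}=1-c\,\varepsilon\cos4\theta+\varepsilon^2\big(d+d'\cos8\theta\big)+O(\varepsilon^3),
\end{equation}
where $d'$ is a constant and
\[
c^2=\frac{27}8z_2^2,\qquad d=4-\frac{27}2z_2+\frac{315}{32}z_3 .
\]

For $|t|<1/15$, let $\Omega_t$ be the convex domain with support function $1+t\cos4\theta$. Its area is $\pi(1-\frac{15}2t^2)$. At the boundary point with normal $e^{i\theta}$, the tangent is $ie^{i\theta}$ and the element of arc length is $(1-15t\cos4\theta)\,d\theta$. Let $\widetilde\Omega_t$ be the dilate of $\Omega_t$ with area $\pi$. By \eqref{eq_second},
\[
\frac{\sigma(H_\varepsilon,\widetilde\Omega_t)}{\sigma_0}=1+d\,\varepsilon^2+\frac{15}2c\,\varepsilon t+\frac{15}4t^2+O\big(|\varepsilon|^3+|t|^3\big).
\]
For $t=-c\varepsilon$ this equals $1+(d-\frac{15}4c^2)\varepsilon^2+O(\varepsilon^3)$.

The values $\zeta(\frac32)=2.612\ldots$, $\zeta(\frac52)=1.341\ldots$ and $\zeta(\frac72)=1.126\ldots$ show that $z_3<\frac12<z_2$. Hence
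\[
d<4-\frac{27}4+\frac{315}{64}<3<\frac{405}{128}<\frac{15}4c^2 ,
\]
and $\sigma(H_\varepsilon,\widetilde\Omega_{-c\varepsilon})<\sigma_0$ for small $\varepsilon\neq0$.

\subsection{The lower bound in part (iii)}
\noindent{\bf Step 1}. We show that
\begin{equation}\label{eq_prod}
J_H(v)J_H(w)\ge\frac{\pi^3}{128}\,|\im(v\bar w)|,\qquad v,w\in\C .
\end{equation}
By homogeneity we may assume that $\im(v\bar w)=\pm\pi/2$. Then $U(v)U(w)=-U(w)U(v)$.

Let $\psi=\arccos|H|$, and regard $\xi=\rho^{1/2}$ as a unit vector in the space of Hilbert-Schmidt operators. We have $\langle U(z)\xi,\xi\rangle=H(z)$, so the component of $U(\pm z)\xi$ orthogonal to $\xi$ has norm $\sin\psi(z)$. Hence both $\langle U(v)U(w)\xi,\xi\rangle$ and $\langle U(w)U(v)\xi,\xi\rangle$ lie within $\sin\psi(v)\sin\psi(w)$ of $H(v)H(w)$. Their sum is zero. Therefore $\cos\psi(v)\cos\psi(w)\le\sin\psi(v)\sin\psi(w)$, that is,
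\[
\psi(v)+\psi(w)\ge\pi/2 .
\]
On the other hand, Cauchy-Schwarz gives
\[
\psi(v)\le\int_0^1\frac{|\frac d{dt}H(tv)|}{\sqrt{1-|H(tv)|^2}}\,dt\le J_H(v)^{1/2}.
\]
Apply these two bounds to the pair $(sv,w/s)$ and optimize over $s>0$. This gives $2(J_H(v)J_H(w))^{1/4}\ge\pi/2$, which is \eqref{eq_prod}.

\smallskip
\noindent{\bf Step 2}. Let $K$ be the convex hull of $\Omega$, let $h_K$ be its support function, and let $n$ be the outer normal of $\Omega$. The total variation of a linear function along $\partial\Omega$ is at least twice its oscillation on $K$. Thus
\[
\int_{\partial\Omega}\big|\im\big(\tau(z)\overline{\tau(w)}\big)\big|\,|dw|\ge2h_K(n(z))+2h_{-K}(n(z)).
\]
Wulff's inequality states that $\int_{\partial\Omega}h_L(n)\,|dz|\ge2|L|^{1/2}|\Omega|^{1/2}$ for every convex body $L$; see \cite{Ga}. We apply it with $L=\pm K$, and integrate \eqref{eq_prod} over $\partial\Omega\times\partial\Omega$:
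\[
\big(2\pi^2\sigma(H,\Omega)\big)^2\ge\frac{\pi^3}{128}\cdot8|\Omega| .
\]
For $|\Omega|=\pi$ this reads $\sigma(H,\Omega)\ge1/8$. The proof of Theorem \ref{th_shape} is complete.\qed

\section{Application to Time-Frequency Analysis}\label{sec_app}

\begin{proof}[Proof of Theorem \ref{th_stft}]
By \cite[Lemma 9.2]{FHKR} and its proof,
\[
F(x+iy)=e^{-ixy}\,V_g(f+\mathcal W)\big(x/\sqrt\pi,-y/\sqrt\pi\big)
\]
is a GWHF that satisfies our hypotheses, and $\|F_1\|_*\le C_g\|V_gf\|_\infty$. Its twisted kernel is $H(z)=\langle U(z)\bar g,\bar g\rangle$. The condition on the barycenters is exactly \eqref{eq_center}, and $\lambda(H)=|\langle g,h_0\rangle|^2$.

The unimodular factor does not affect winding numbers, and the reflection changes all their signs. So $N_R(f)=-\kappa(\sqrt\pi R\,\DD)$. Part (i) now follows from Theorems \ref{th_var} and \ref{th_up}, and part (ii) from Theorem \ref{th_clt}.
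\end{proof}

\appendix
\section{Computations}\label{app}

We prove \eqref{eq_second}. Write $s=r^2$. For $k=4$ and $\alpha=0$, \eqref{eq_Heps} gives
\[
\delta=y_0\Big(\frac\varepsilon{\sqrt6}\,s^2\cos4\theta+\varepsilon^2\big(-4s+3s^2-\tfrac23s^3+\tfrac1{24}s^4\big)\Big)+O(\varepsilon^3).
\]

We begin with the linear term of Lemma \ref{lem_id}. Since $\mu(s)e^{-s}=\sum_{n\ge1}(ns-1)e^{-ns}$, for $j\geq1$ we have
\[
e_j:=\frac2{J_0}\int_0^\infty\mu(s)s^je^{-s}\,dr=\frac{(j-\frac12)\Gamma(j+\frac12)\zeta(j+\frac12)}{J_0}.
\]
Thus $e_1=1$, $e_2=\frac92z_2$, $e_3=\frac{75}4z_3$ and $e_4=\frac{735}8z_4$. Up to $O(\varepsilon^3)$, the linear term divided by $J_0$ is
\[
-\frac{e_2}{\sqrt6}\,\varepsilon\cos4\theta+\varepsilon^2\Big(4-\frac{27}2z_2+\frac{25}2z_3-\frac{245}{64}z_4\Big).
\]
In particular, $c^2=e_2^2/6=\frac{27}8z_2^2$.

The last integral of Lemma \ref{lem_id} equals $\frac16\varepsilon^2Q\cos^24\theta+O(\varepsilon^3)$, where, with $x=(e^s-1)^{-1}$,
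\[
Q=\int_0^\infty\big(s^5x^2+s^3x\,(4-s-2sx)^2\big)\,dr .
\]
In $x$, $x^2$ and $x^3$, the coefficients of $e^{-ns}$ are $1$, $n-1$ and $(n-1)(n-2)/2$, respectively. Hence
\[
Q=\sum_{n\ge1}\int_0^\infty\big(16s^3+(8-16n)s^4+(2n^2-n)s^5\big)e^{-ns}\,dr
=J_0\Big(\frac{735}{16}z_4-\frac{255}8z_3\Big).
\]
Since $\cos^24\theta=\frac12+\frac12\cos8\theta$, we obtain \eqref{eq_second} with
\[
d=4-\frac{27}2z_2+\frac{25}2z_3-\frac{245}{64}z_4+\frac Q{12J_0}=4-\frac{27}2z_2+\frac{315}{32}z_3 .
\]

\begin{thebibliography}{99}
\bibitem{AS} L. D. Abreu and T. Shirai, \emph{Zero correlations and averaged fields of orthonormal Gaussian functions}, arXiv:2605.17296 (2026).
\bibitem{Ar} M. A. Arcones, \emph{Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors}, Ann. Probab. 22 (1994).
\bibitem{BFC} R. Bardenet, J. Flamant and P. Chainais, \emph{On the zeros of the spectrogram of white noise}, Appl. Comput. Harmon. Anal. 48 (2020).
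\bibitem{BMPN} C. Bellourak, S. Meignen, K. Polisano and M. Nahon, \emph{Zeros of the spectrogram of white noise with Hermite windows}, arXiv:2610.13531 (2026).
\bibitem{BD} M. V. Berry and M. R. Dennis, \emph{Phase singularities in isotropic random waves}, Proc. R. Soc. Lond. A 456 (2000).
\bibitem{BF} J. Buckley and N. Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields 172 (2018).
\bibitem{BS} J. Buckley and M. Sodin, \emph{Fluctuations of the increment of the argument for the Gaussian entire function}, J. Stat. Phys. 168 (2017).
\bibitem{CR} D. G. Chapman and H. Robbins, \emph{Minimum variance estimation without regularity assumptions}, Ann. Math. Statist. 22 (1951).
\bibitem{FHKR} N. Feldheim, A. Haimi, G. Koliander and J. L. Romero, \emph{Hyperuniformity and non-hyperuniformity of zeros of Gaussian Weyl-Heisenberg functions}, arXiv:2406.20003.
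\bibitem{Fl} P. Flandrin, \emph{Time-frequency filtering based on spectrogram zeros}, IEEE Signal Process. Lett. 22 (2015).
\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{FH} P. J. Forrester and G. Honner, \emph{Exact statistical properties of the zeros of complex random polynomials}, J. Phys. A 32 (1999).
\bibitem{Ga} R. J. Gardner, \emph{The Brunn-Minkowski inequality}, Bull. Amer. Math. Soc. 39 (2002).
\bibitem{HKR} A. Haimi, G. Koliander and J. L. Romero, \emph{Zeros of Gaussian Weyl-Heisenberg functions and hyperuniformity of charge}, J. Stat. Phys. 187 (2022); arXiv:2012.12298.
\bibitem{Ho} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory}, 2nd ed., Edizioni della Normale, 2011.
\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{LEH} P. Le Doussal, Y. Etzioni and B. Horovitz, \emph{Winding of planar Gaussian processes}, J. Stat. Mech. (2009).
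\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
\bibitem{RV} B. Rider and B. Vir\'ag, \emph{The noise in the circular law and the Gaussian free field}, Int. Math. Res. Not. (2007).
\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. 144 (2004).
\bibitem{Wi} M. Wilkinson, \emph{Screening of charged singularities of random fields}, J. Phys. A 37 (2004).
\end{thebibliography}

\end{document}
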